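\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\Large\bf The Bulmer equilibrium: travelling wave dynamics in the infinitesimal model under truncation selection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a fixed upper fraction $p$ of a sexual population is kept for breeding in each generation, quantitative genetics predicts that the genetic variance settles to a reduced value and that the mean then advances at constant speed. This equilibrium, due to Bulmer (1971), is computed by treating the distribution as Gaussian, which it is not. Does the exact model have such an equilibrium? Is it unique? Which populations reach it?

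We answer these questions for Fisher's infinitesimal model, for every $p$ and every heritability. There is a non-Gaussian travelling wave which attracts, exponentially fast, every initial distribution whose upper tail has a moment of order larger than $\log_2(2/p)$. This exponent is sharp. The wave also describes large finite populations, uniformly in time.

The proof rests on two bounds for the second derivative of the logarithm of the density, which are propagated whatever the unknown selection threshold does.
\end{abstract}

\section{Motivation}

Fisher's infinitesimal model \cite{Fisher} is the standard description of a trait controlled by many genes, and the basis of animal and plant breeding \cite{WL}. It can be derived from Mendelian inheritance when the number of loci tends to infinity \cite{BEV}. Each individual carries a breeding value $x\in\R$. If the parents $X_1,X_2$ are drawn independently from a law $\nu$, their offspring has the law
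\[
B\nu=\text{law of }\ \frac{X_1+X_2}{2}+Z .
\]
Here $Z$ is an independent standard Gaussian variable, whose density we call $\gamma$.

A breeder only sees the phenotype $x+\tau Z'$, where $Z'$ is another standard Gaussian variable, and keeps the upper fraction $p$ of the phenotypes. With $w(x)=\PP(x+\tau Z'>0)$ and $w_\theta=w(\cdot-\theta)$, the successive generations obey
\begin{equation}\label{model}
\mu_{n+1}=T\mu_n:=B\Big(\frac1p\,w_{\theta_n}\,\mu_n\Big),
\end{equation}
where the threshold $\theta_n=\theta(\mu_n)$ is determined by the constraint
\begin{equation}\label{constraint}
\int_\R w_{\theta_n}\,d\mu_n=p .
\end{equation}

Bulmer \cite{Bulmer} predicted that the variance tends to a limit below its value without selection, and that the gain per generation becomes constant. His computation assumes that every $\mu_n$ is Gaussian. Turelli and Barton \cite{TB} iterated the exact model numerically and found this approximation very accurate, even for intense selection. To our knowledge, it has not been proved that \eqref{model}--\eqref{constraint} has an equilibrium of this kind, or that its solutions converge.

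The rigorous theory of the model concerns selection by a given confining mortality. The regime of small variance is studied in \cite{CGP,HM}. Convergence to a steady state is proved in \cite{CLP} for quadratic mortality. For strongly convex mortality it is proved in \cite{CPS}, and in higher dimension in \cite{KMP}, for data whose logarithm differs from that of the steady state by a Lipschitz function. These last two papers are the closest to ours. They propagate log-concavity and contract the derivative of the logarithm of the density, a quantity that we also use. Their contraction comes from the strong convexity of the mortality. Truncation selection has no strong convexity, it depends on the solution, and translations give a neutral direction. For asexual populations, selection by rank leads to fronts of Fisher--KPP type \cite{DR,Mercer}, and the comparison arguments used there do not apply to \eqref{model} when $\tau>0$.

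We take our starting point from Lorz, Mirrahimi and Perthame \cite{LMP}. For Lotka--Volterra parabolic equations, they observed that an upper and a lower bound on the Hessian of the logarithm of the density are preserved independently of the unknown multiplier. In this smooth framework the constraint can be differentiated, and this yields the motion of the population. We carry the idea over to \eqref{model}, with $\theta_n$ as the multiplier, and address the following questions.
\begin{itemize}
\item Is there a travelling wave, and is it stable? Differentiating \eqref{constraint} gives a positive linear recursion, which contracts modulo translations.
\item Must concavity be assumed initially? It need not: we show that it appears by itself, up to an exponentially small error.
\item Can a few exceptional individuals change the speed? They can, and we find the critical tail exponent.
\end{itemize}

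Section \ref{sec:example} recalls the Gaussian computation and section \ref{sec:results} states the results. The proofs occupy sections \ref{sec:apriori} to \ref{sec:heavy}. Finite populations are treated in section \ref{sec:finite}.

\section{A simple example: the normal approximation}\label{sec:example}

This section is formal, and serves to explain the statements. Define $z_p$ by $\PP(Z>z_p)=p$, and set
\[
i_p=\gamma(z_p)/p,\qquad k_p=i_p(i_p-z_p)\in(0,1).
\]
If $\mu_n$ is Gaussian with mean $m_n$ and variance $v_n$, then
\begin{equation}\label{bulmer}
m_{n+1}-m_n=\frac{i_p\,v_n}{\sqrt{v_n+\tau^2}},\qquad
v_{n+1}=1+\frac{v_n}{2}\Big(1-k_p\,\frac{v_n}{v_n+\tau^2}\Big).
\end{equation}
The first relation is the breeder's equation, which plays the role of the canonical equation in \cite{LMP}. Bulmer's equilibrium is the fixed point of the second. It lies between the value $2$, obtained when $k_p$ is replaced by $0$, and the value $v_*\in[1,2)$ obtained when $k_p$ is replaced by $1$:
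\begin{equation}\label{vstar}
v_*=1+\frac12\,\frac{v_*\tau^2}{v_*+\tau^2}.
\end{equation}
Since $\mu_{n+1}$ is not Gaussian, \eqref{bulmer} cannot be iterated. What survives in the exact model is a pair of inequalities for $-(\ln\mu_n)''$, which takes the place of $1/v_n$.

The approximation also misses the effect of tails. Consider a small mass $u$ at a large distance $x$ ahead of the population. It is entirely selected and mates with ordinary individuals. One generation later it has become a mass $2u/p$ at distance $x/2$. Its contribution to the moment of order $q$ is multiplied by $2^{1-q}/p$, and this factor equals one for
\begin{equation}\label{qc}
q_c=\log_2(2/p)>1 .
\end{equation}

\section{Truncation selection: assumptions and main results}\label{sec:results}

We fix $0<p<1$ and $\tau\ge0$. The initial datum $\mu_0$ is a probability measure. When $\tau=0$ we assume that it has no atom, and we take for $\theta_0$ the smallest solution of \eqref{constraint}. For $n\ge1$ we have $\mu_n=\gamma*\pi_n$, where $\pi_n$ is the law of the parental mean. Thus $\mu_n$ has a smooth positive density, with which we identify it, and $\theta_n$ is unique.

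We write $m(\mu)$ for the mean, $m_n=m(\mu_n)$, and $\|\cdot\|$ for the total variation norm. The concavity class is
\begin{equation}\label{class}
\C=\Big\{f=e^{-V}:\ \int_\R f=1,\quad V\in C^{1,1}(\R),\quad \tfrac12\le V''\le1\ \text{ a.e.}\Big\}.
\end{equation}

\begin{theorem}[Travelling wave]\label{th:wave}
There is a unique pair $(\phi,c)\in\C\times\R$ such that $\theta(\phi)=0$ and $T\phi=\phi(\cdot-c)$. The profile $\phi$ is not Gaussian, and
\begin{equation}\label{bounds}
\frac12\le-(\ln\phi)''\le\frac1{v_*},\qquad v_*\le\Var(\phi)<2,\qquad
\frac{i_p\,v_*}{\sqrt{v_*+\tau^2}}\le c\le\frac{2\,i_p}{\sqrt{2+\tau^2}} .
\end{equation}
\end{theorem}

The strict inequality $\Var(\phi)<2$ is the Bulmer effect. For convergence we only assume
\begin{equation}\label{moment}
\int_\R x_+^q\,d\mu_0(x)<\infty\qquad\text{for some }q>q_c .
\end{equation}

\begin{theorem}[Long-time behaviour]\label{th:long}
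Assume \eqref{moment}. There are $x_\infty\in\R$, $C>0$, and $\delta>0$ depending only on $(p,\tau,q)$, such that for all $n\ge1$
\[
\big\|\mu_n-\phi(\cdot-cn-x_\infty)\big\|+|\theta_n-cn-x_\infty|+|m_{n+1}-m_n-c|\le Ce^{-\delta n}.
\]
If $q>2$, the variance of $\mu_n$ also converges to $\Var(\phi)$.
\end{theorem}

In particular, the translates of $\phi$ are the only travelling waves satisfying \eqref{moment}.

\begin{theorem}[Acceleration]\label{th:heavy}
If $\int x_+^q\,d\mu_0=\infty$ for some $0<q<q_c$, then $\theta_n\ge e^{\delta n}$ for some $\delta>0$ and infinitely many $n$.
\end{theorem}

We do not treat tails of exactly critical order, and our rate $\delta$ is not explicit.

\section{A-priori bounds on $\mu_n$ and $\theta_n$}\label{sec:apriori}

No concavity is used in this section. We assume \eqref{moment} and set $\kappa_0=2^{1-q}/p<1$. The selected law $w_{\theta_n}\mu_n/p$ is bounded by $\mu_n/p$, and
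\begin{equation}\label{left}
\frac1p\int_{x<\theta_n-y}w_{\theta_n}\,d\mu_n\le\frac{w(-y)}p .
\end{equation}
Hence $\mu_n$ has a finite absolute moment of order $q$ for all $n\ge1$.

\subsection{Continuity and response to selection}

We also need the dynamics with a prescribed threshold,
\[
T_\theta\mu=B\Big(w_\theta\,\mu\Big/\int w_\theta\, d\mu\Big).
\]
For positive probability densities $\mu$ and $\tilde\mu$, we claim that
\begin{equation}\label{lip}
\|T\mu-T\tilde\mu\|\le\frac4p\|\mu-\tilde\mu\|,\qquad
\|T\mu-T_{\theta(\mu)}\tilde\mu\|\le\frac4p\|\mu-\tilde\mu\| .
\end{equation}
Indeed, let $\theta$ and $\tilde\theta$ be their thresholds. Since $w_\theta-w_{\tilde\theta}$ has a constant sign,
\[
\int|w_\theta-w_{\tilde\theta}|\,d\tilde\mu=\Big|\int w_\theta\, d\tilde\mu-p\Big|\le\|\mu-\tilde\mu\| .
\]
In both cases the selected laws therefore differ by at most $\frac2p\|\mu-\tilde\mu\|$, and $B$ is $2$-Lipschitz on probability measures.

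Next, for $n\ge1$, write $X=M+Z\sim\mu_n$ with $M\sim\pi_n$. Let $P=X+\tau Z'$ and $\chi=\mathbf 1_{P>\theta_n}$, so that $p(m_{n+1}-m_n)=\Cov(X,\chi)$. We have $\Cov(M,\chi)\ge0$, and the conditional mean of $Z$ given $P-M$ is $(P-M)/(1+\tau^2)$. It follows that
\[
(1+\tau^2)\Cov(X,\chi)\ge\Cov(P,\chi)=\E[(P-\theta_n)(\chi-p)]\ge\min(p,1-p)\,\E|P-\theta_n| .
\]
Moreover $\E|P-\theta_n|\ge\E|X-\theta_n|\ge\frac12\E|X-m_n|\ge\frac12\E|Z|$. There are thus constants $c_1,c_0>0$, depending only on $p$ and $\tau$, with
\begin{equation}\label{response}
m_{n+1}-m_n\ge c_1\,\E|X-m_n|\ge c_0 .
\end{equation}

\subsection{A Lyapunov functional for the width}

Fix $A\ge2$ so large that $\kappa_1:=(\kappa_0+qp^{-2}A^{-1})^{1/q}<1$. For $X\sim\mu$, define
\[
\Lambda(\mu)=\min_{a\in\R}\big\{a+A\|(X-a)_+\|_{L^q}\big\},\qquad G(\mu)=\Lambda(\mu)-m(\mu).
\]
The functional $\Lambda$ is known as a higher moment risk measure \cite{Krokhmal}. Here it marks the leading edge of the population, and the point is that the mean catches up with it.

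\begin{lemma}\label{le:G}
There are $\delta_0,C_0>0$, depending only on $(p,\tau,q)$, such that
\begin{equation}\label{drift}
G(\mu_{n+1})\le(1-\delta_0)\,G(\mu_n)+C_0,\qquad n\ge1 .
\end{equation}
Moreover $\|(X-m_n)_+\|_{L^q}\le G(\mu_n)$ for $X\sim\mu_n$.
\end{lemma}

\proof Let $a$ be the minimizer for $\mu_n$ and $Y=(X-a)_+$, which is not identically zero. Optimality gives $\E Y^{q-1}=A^{-1}\|Y\|_{L^q}^{q-1}$. By H\"older's inequality $\PP(X>a)\ge A^{-q}$, so that
\begin{equation}\label{am}
G(\mu_n)=a-m_n+A\|Y\|_{L^q}\le A^q\,\E|X-m_n|+A\|Y\|_{L^q}.
\end{equation}
Let $Y_1,Y_2$ be the values of $(x-a)_+$ for two selected parents. We use the inequality
\begin{equation}\label{elem}
(u+u')^q\le u^q+u'^q+q2^{q-1}(u^{q-1}u'+uu'^{q-1}),\qquad u,u'\ge0,
\end{equation}
and obtain
\[
\E\Big(\frac{Y_1+Y_2}2\Big)^q\le\kappa_0\,\E Y^q+\frac q{p^2}\,\E Y^{q-1}\,\E Y\le\kappa_1^q\,\E Y^q .
\]
Testing $\Lambda(\mu_{n+1})$ with the same $a$ gives $\Lambda(\mu_{n+1})\le a+A\kappa_1\|Y\|_{L^q}+A\|Z\|_{L^q}$. Together with \eqref{response}, this yields
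\[
G(\mu_{n+1})\le G(\mu_n)-(1-\kappa_1)A\|Y\|_{L^q}-c_1\E|X-m_n|+A\|Z\|_{L^q},
\]
and \eqref{drift} follows from \eqref{am}.

If $a\ge m_n$, the last statement is the triangle inequality. If $a<m_n$, then $(X-m_n)_+\le Y$ and $m_n-a\le\|Y\|_{L^q}$, so that $G(\mu_n)\ge(A-1)\|Y\|_{L^q}$.
\qed

From now on, constants may depend on $p,\tau,q$ and on an upper bound for $G(\mu_1)$, but on nothing else about the data. We have $\E|X-m_n|=2\E(X-m_n)_+\le C$. Markov's inequality and \eqref{response} then give a constant $D$ with
\begin{equation}\label{D}
|\theta_n-m_n|\le D,\qquad c_0\le m_{n+1}-m_n\le D,\qquad n\ge1 .
\end{equation}

\subsection{Decay of the tails}

A polynomial tail never disappears, but its mass decays.

\begin{lemma}\label{le:tail}
There is $\kappa<1$ such that, for every $t>0$ and some constant $C_t$,
\[
\pi_n\big(\{|x-m_n|>y\}\big)\le C_t\,(e^{-ty}+\kappa^n),\qquad y\ge0,\quad n\ge2 .
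\]
\end{lemma}

\proof The left tail is controlled by \eqref{left} and \eqref{D}. For the right tail it is enough to consider $Y_j=(X-m_j)_+$ with $X\sim\mu_j$, because $\PP(Z>0)=\frac12$. Since $m_{j+1}\ge m_j$, we have $Y_{j+1}\le\frac12(U+U')+|Z|$, where $U,U'$ are independent and their law is at most $1/p$ times that of $Y_j$.

For $Q\ge1$ set $e_t(y)=\min(e^{ty},Q)$ and $N_j(t)=\E[Y_j^q\,e_t(Y_j)]$. We have
\begin{equation}\label{submult}
e_{2t}(Y_{j+1})\le e_t(U)\,e_t(U')\,e^{2t|Z|}.
\end{equation}
Write $N=N_j(t)$. Splitting at $Y_j=1/t$ and using $\E Y_j^q\le C$, we find for $0\le r\le q$
\[
\E[U^re_t(U)]\le C(1+t^{q-r}N),\qquad \E\,e_t(U)\le1+C(t+t^qN).
\]
By \eqref{elem}, for any $\e>0$,
\[
Y_{j+1}^q\le(1+\e)2^{-q}(U^q+U'^q)+C_\e\big(U^{q-1}U'+UU'^{q-1}+|Z|^q\big).
\]
Multiply by \eqref{submult} and take expectations. If $t\le t_*\le1$ and $t^qN\le t_*$, this gives
\[
N_{j+1}(2t)\le\big[(1+\e)\kappa_0+C_\e(t_*+t_*^{q-1})\big]N+C_\e .
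\]
Choosing $\e$ and then $t_*$ small, we obtain $\kappa\in(\kappa_0,1)$, independent of $Q$, such that
\begin{equation}\label{Nrec}
N_{j+1}(2t)\le\kappa N_j(t)+C\qquad\text{whenever }\ t\le t_*,\quad t^qN_j(t)\le t_* .
\end{equation}

Now fix $n$, and take $Q=\kappa^{-n}$ and $t_j=2^{j-n}t_0$. We claim that $N_j(t_j)\le C'(\kappa^{j-n}+1)$ for $1\le j\le n$, with $C'$ and $t_0\le t_*$ independent of $n$. For $j=1$ this follows from $N_1\le CQ$. If it holds for $j$, then $t_j^qN_j(t_j)\le2C't_0^q$, because $2^q\kappa>1$. Thus \eqref{Nrec} applies and gives the claim for $j+1$, provided $C'$ is chosen large and then $t_0$ small.

In particular $\E\,e_{t_0}(Y_n)\le C$. Applying \eqref{submult} a further $r$ times gives $\E\,e_{2^rt_0}(Y_{n+r})\le C_r$. We conclude by Markov's inequality, with $2^rt_0\ge t$.
\qed

\section{Estimates on $V=-\ln f$}\label{sec:V}

We now work in the class $\C$, with an arbitrary threshold $\theta$. If $f\in\C$ has its maximum at $x_0$, then $f(x)$ lies between constant multiples of $e^{-(x-x_0)^2/2}$ and $e^{-(x-x_0)^2/4}$. Hence $\{f\in\C:|m(f)|\le R\}$ is compact, both in $L^1$ and for the locally uniform convergence of $V$ and $V'$. The same bounds justify the differentiations under the integral sign below.

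They also give the following estimate. If $f\in\C$, $|m(f)-\theta|\le R$, and $\tilde f$ is a positive probability density, then
\begin{equation}\label{TV}
\big|(\ln\tilde f-\ln f)'\big|\le\eta\,(1+|x-\theta|)\quad\Longrightarrow\quad\|f-\tilde f\|\le C_R\,\eta .
\end{equation}
For $\eta\le\frac14$ one integrates the hypothesis from $\theta$ and uses the Gaussian upper bound. For larger $\eta$ there is nothing to prove.

We often use that two nondecreasing functions of one variable have nonnegative covariance. The next lemma is classical (see \cite{SW}); we include its short proof.

\begin{lemma}\label{le:cov}
Let $Y$ have a density $\nu=e^{-U}$ on $\R$ or on a half-line $(\theta,\infty)$, with $U''\ge\lambda>0$, and let $y_0$ be its mode. Then $\E(Y-y_0)^2\le1/\lambda$. If $H'=h\ge0$, then
\[
0\le\Cov(H(Y),Y)\le\lambda^{-1}\,\E\,h(Y).
\]
In particular $\Var Y\le1/\lambda$, with equality only if $Y$ is Gaussian with variance $1/\lambda$.
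\end{lemma}

\proof Integrating by parts gives $\lambda\E(Y-y_0)^2\le\E[(Y-y_0)U'(Y)]\le1$. Since $U'(y)-\lambda y$ is nondecreasing, we also have
\[
\lambda\Cov(\mathbf 1_{Y>y},Y)\le\Cov(\mathbf 1_{Y>y},U'(Y))\le\nu(y).
\]
Multiply by $h(y)$ and integrate. The second inequality is strict on a half-line, and the first is strict unless $U'(y)-\lambda y$ is constant.
\qed

\subsection{Bounds on $V''$}

Let $f=e^{-V}\in\C$ and $f_+=T_\theta f=e^{-V_+}$. Let $X_1,X_2$ be the parents, with density $g$ proportional to $w_\theta f$, and let $M=\frac12(X_1+X_2)$. A subscript $x$ denotes conditioning on $M+Z=x$. The conditional density of $(X_1,X_2)$ is proportional to $g(x_1)g(x_2)\gamma(x-\frac{x_1+x_2}2)$. Therefore $\frac d{dx}\E_x[\,\cdot\,]=\Cov_x(\,\cdot\,,M)$, and
\begin{equation}\label{riccati}
V_+'(x)=x-\E_xM,\qquad V_+''(x)=1-\Var_xM .
\end{equation}

\begin{lemma}\label{le:inv}
For every $\theta$, we have $\Var_xM\le\frac12$ and $T_\theta\,\C\subset\C$.
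\end{lemma}

\proof The function $w$ is log-concave. The conditional density is thus a log-concave function times a Gaussian with precision matrix $\frac12I+\frac14\mathbf 1\mathbf 1^T$, where $\mathbf 1=(1,1)^T$. By the Brascamp--Lieb inequality \cite{BL}, its covariance matrix is at most the inverse of this matrix. This gives $\Var_xM\le\frac12$, and we conclude by \eqref{riccati}.
\qed

We need one more consequence of concavity. Set
\[
\Psi_x(y)=-\ln\int g(z)\,\gamma\Big(x-\frac{y+z}2\Big)dz,\qquad\alpha_x(y)=\E_x[M\mid X_1=y].
\]
Differentiation gives $\Psi_x'=\frac12(\alpha_x-x)$ and $\alpha_x'(y)=\frac12-\frac18\Var_x(X_2\mid X_1=y)$. The last variance is at most $\frac43$, by Lemma \ref{le:cov} with $\lambda=\frac12+\frac14$. Hence
\begin{equation}\label{alpha}
\tfrac13\le\alpha_x'\le\tfrac12 .
\end{equation}
The conditional law $\nu_x$ of $X_1$ is proportional to $w_\theta fe^{-\Psi_x}$. It therefore satisfies the assumptions of Lemma \ref{le:cov} with $\lambda=\frac12+\frac16=\frac23$.

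\subsection{The linearized recursion}

Let $f$ and $\theta$ depend on a parameter $s$, and denote $\partial_s$ by a dot. Set $H=\partial_s\ln f$ and $h=H'=-\dot V'$, assumed to grow at most linearly. Differentiating the definition of $f_+$, we find that $h_+=-\dot V_+'$ satisfies
\begin{equation}\label{lin}
h_+=Kh+\dot\theta\,b,\qquad Kh(x):=2\Cov_x(H(X_1),M)=2\Cov_{\nu_x}(H,\alpha_x),
\end{equation}
where $b=\partial_x\partial_\theta\ln f_+$. By \eqref{alpha} and Lemmas \ref{le:cov} and \ref{le:inv},
\begin{equation}\label{Kpos}
0\le Kh(x)\le\frac32\int h\,d\nu_x\quad\text{for }h\ge0,\qquad K1=2\Var_xM\le1 .
\end{equation}

To compute $b$, let $dw_\theta$ be the derivative of $w_\theta$. It is a Gaussian measure if $\tau>0$, and the Dirac mass at $\theta$ if $\tau=0$. Up to a constant, $\partial_\theta\ln f_+(x)=-2\sigma(x)$ with
\[
\sigma(x)=\int fe^{-\Psi_x}\,dw_\theta\Big/\int fe^{-\Psi_x}\,w_\theta\,dy>0 .
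\]
Let $\tilde\nu_x$ be the probability measure proportional to $fe^{-\Psi_x}dw_\theta$. Since $\partial_x\Psi_x=x-\alpha_x$, we obtain
\begin{equation}\label{b}
b(x)=2\sigma(x)\Big(\int\alpha_x\,d\nu_x-\int\alpha_x\,d\tilde\nu_x\Big)>0 .
\end{equation}
The sign holds because $\alpha_x$ is strictly increasing and $\tilde\nu_x$ lies to the left of $\nu_x$. For $\tau>0$ the density of $\tilde\nu_x$ with respect to $\nu_x$ is a multiple of $w_\theta'/w_\theta$, which is strictly decreasing. For $\tau=0$, $\tilde\nu_x$ sits at the left end of the support of $\nu_x$.

Translating $f$ and $\theta$ together translates $f_+$. In \eqref{lin} this corresponds to $h=V''$ and $\dot\theta=1$, and gives the identity
\begin{equation}\label{transl}
V_+''=KV''+b .
\end{equation}
In particular $0<b\le V_+''\le1$.

Finally, if $\theta=\theta(f)$ for all $s$, differentiating the constraint \eqref{constraint} gives
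\begin{equation}\label{ell}
\dot\theta=\ell(h):=\Cov_f(H,w_\theta)\Big/\int f\,dw_\theta .
\end{equation}
For any $\theta$, the linear form $\ell$ is nonnegative on nonnegative functions, and an integration by parts shows that $\ell(V'')=1$.

\subsection{A contracting weight}

The operator $K$ is positive and brings distant points back. By \eqref{transl} it loses mass at the rate $b$, and the constraint reinjects this mass through the single linear form $\ell$. The next lemma exploits this, with a weight modelled on the proof of Harris' theorem in \cite{HaMa}.

\begin{lemma}\label{le:weight}
For every $R$ there are $\beta,\e>0$ and $\rho<1$ with the following property. Let $f\in\C$, $|m(f)-\theta|\le R$ and $|\theta_+-\theta|\le R$. Then the weights
\[
\varrho=V''+\beta|x-\theta|,\qquad\varrho_+=V_+''+\beta|x-\theta_+|
\]
satisfy
\begin{equation}\label{weight}
K\varrho+\ell(\varrho)\,|b-\e V_+''|\le\rho\,\varrho_+ .
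\end{equation}
\end{lemma}

\proof By translation we take $\theta=0$, so that $f$ ranges over a compact set. Write $r=|x-\theta_+|$. The mean of $\nu_x$ is $\E_xM$. It is $\frac12$-Lipschitz in $x$ by Lemma \ref{le:inv}, and bounded at $x=0$ by compactness. The variance of $\nu_x$ is at most $\frac32$. By \eqref{Kpos} and compactness, there is $C_1=C_1(R)$ with
\[
K(|\cdot|)(x)\le\tfrac34r+C_1,\qquad\ell(|\cdot|)\le C_1 .
\]
The expression \eqref{b} is continuous in $(f,x)$. Hence there is $\e\in(0,1]$ such that $b\ge\e$ for $r\le112\,C_1$. We choose $\beta=\e/(8C_1)$. Using \eqref{transl} and $|b-\e V_+''|\le1$, we bound the left-hand side of \eqref{weight} by
\[
V_+''-b+|b-\e V_+''|+\tfrac34\beta r+\tfrac\e4 .
\]
For $r\le112\,C_1$ we have $b\ge\e V_+''$. Since $V_+''\ge\frac12$, the bound is at most $(1-\frac\e2)V_+''+\frac34\beta r$.

For $r>112\,C_1$ it is at most $(1-\frac\e2)V_+''+\frac74\e+\frac34\beta r$, and $\frac74\e\le\frac18\beta r$. Thus \eqref{weight} holds with $\rho=\max(1-\frac\e2,\frac78)$.
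\qed

\section{Travelling wave, time asymptotics}\label{sec:time}

We first solve the problem in $\C$, which gives Theorem \ref{th:wave}. We then show that all solutions approach $\C$, and deduce Theorem \ref{th:long}.

\subsection{Contraction in the concavity class}

For $f\in\C$, write $\widehat f=f(\cdot+\theta(f))$. Since $\Var(f)\le2$, the quantities $|m(f)-\theta(f)|$ and $|\theta(Tf)-\theta(f)|$ are bounded by a constant $R$ depending only on $p$ and $\tau$. We apply Lemma \ref{le:weight} with this $R$, and claim that
\begin{equation}\label{contraction}
\big\|\widehat{T^nf^0}-\widehat{T^nf^1}\big\|\le C\rho^n\qquad\text{for all }f^0,f^1\in\C .
\end{equation}

We may assume that both thresholds vanish. Let $f^s\in\C$ be proportional to $(f^0)^{1-s}(f^1)^s$. Its mode lies between those of $f^0$ and $f^1$, so its threshold is bounded. Write $T^nf^s=e^{-V_n}$, with threshold $\theta_n$ and weight $\varrho_n$, and set $h_n=-\dot V_n'$. Then $|h_0|\le C\varrho_0$. By \eqref{lin} and \eqref{ell},
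\[
h_{n+1}=K_nh_n+\ell_n(h_n)\,b_n ,
\]
and $V_n''$ solves the same recursion by \eqref{transl}.

Suppose that $\tilde h=h_n-a_nV_n''$ satisfies $|\tilde h|\le C\rho^n\varrho_n$ for some number $a_n$. With $a_{n+1}=a_n+\e\ell_n(\tilde h)$, we have
\[
h_{n+1}-a_{n+1}V_{n+1}''=K_n\tilde h+\ell_n(\tilde h)\,(b_n-\e V_{n+1}'').
\]
By \eqref{weight}, this is at most $C\rho^{n+1}\varrho_{n+1}$ in absolute value. Starting from $a_0=0$, the bound thus holds for all $n$. Applying $\ell_n$ to it gives $|\dot\theta_n-a_n|\le C\rho^n$. Consequently
\[
\big|\partial_s\big[V_n'(x+\theta_n)\big]\big|=\big|h_n-\dot\theta_nV_n''\big|(x+\theta_n)\le C\rho^n(1+|x|).
\]
Integrating in $s$ and using \eqref{TV}, we obtain \eqref{contraction}.

With $f^1=Tf^0$, estimate \eqref{contraction} shows that $\widehat{T^nf^0}$ converges to some $\phi\in\C$ with $\theta(\phi)=0$. The maps $T$ and $\theta$ are continuous on $\C$, so $T\phi=\phi(\cdot-c)$ with $c=\theta(T\phi)$. Uniqueness also follows from \eqref{contraction}, and so does
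\begin{equation}\label{attract}
\big\|\widehat{T^nf}-\phi\big\|\le C\rho^n\qquad\text{for all }f\in\C .
\end{equation}

\subsection{Variance and speed of the wave}

Let $g=w\phi/p$. We have $\Var(\phi)=1+\frac12\Var(g)$, and $\Var(g)<2$ by the equality case of Lemma \ref{le:cov}. If $\phi$ were Gaussian, Cram\'er's decomposition theorem would make $g$ Gaussian. Then $\ln w$ would be a polynomial, which is false.

Next we use the Cram\'er--Rao inequality: for a smooth density $e^{-U}$ on $\R^d$, the covariance matrix is at least $(\E D^2U)^{-1}$. Let $1/u=\sup\,(-\ln\phi)''$. If $\tau=0$, then $u\ge1=v_*$. If $\tau>0$, then $(-\ln w)''\le\tau^{-2}$, so that $\Var_xM\ge(1+2/u+2/\tau^2)^{-1}$. By \eqref{riccati}, this gives
\[
u\ge1+\frac12\,\frac{u\tau^2}{u+\tau^2}.
\]
The right-hand side is concave in $u$, so $u\ge v_*$ by \eqref{vstar}. Hence also $\Var(\phi)\ge v_*$.

For the speed, let $X\sim\phi$, $P=X+\tau Z'$ and $a(y)=\E[X\mid P=y]$. Let $e^{-U}$ be the density of $P$. For $\tau>0$ we have $a'=\tau^{-2}\Var(X\mid P=y)$ and $U''=\tau^{-2}(1-a')$. Lemma \ref{le:cov} and the Cram\'er--Rao inequality give
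\[
\frac{v_*}{v_*+\tau^2}\le a'\le\frac2{2+\tau^2},\qquad\frac1{2+\tau^2}\le U''\le\frac1{v_*+\tau^2},
\]
and these bounds also hold for $\tau=0$.

Write $P=\Theta(Z)$ in law, with $\Theta$ increasing. By Caffarelli's contraction theorem \cite{Caf}, applied in both directions, the bounds on $U''$ imply $\sqrt{v_*+\tau^2}\le\Theta'\le\sqrt{2+\tau^2}$. Finally,
\[
pc=\Cov\big(a(\Theta(Z)),\mathbf 1_{Z>z_p}\big),\qquad\Cov(Z,\mathbf 1_{Z>z_p})=p\,i_p .
\]
The bounds on $(a\circ\Theta)'$ give the last part of \eqref{bounds}, and Theorem \ref{th:wave} is proved.

\subsection{General solutions become concave}

We shall trap $\mu_n$ between two elements of $\C$ driven by the same thresholds. The first tool is a comparison principle in which only one of the two densities has to be log-concave.

\begin{lemma}\label{le:comp}
Let $f\in\C$, and let $\tilde f$ be a positive probability density. If $\tilde f/f$ is nondecreasing (resp.\ nonincreasing), then so is $T_\theta\tilde f/T_\theta f$.
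\end{lemma}

\proof With $\psi=\tilde f/f$, the new ratio is a constant multiple of $\E_x[\psi(X_1)\psi(X_2)]$, the expectation being the one attached to $f$. Efron's theorem \cite{Efron} states that if $\xi_1,\dots,\xi_r$ are independent with log-concave densities, and $\Phi$ is nondecreasing in each argument, then $\E[\Phi(\xi)\mid\sum\xi_i=x]$ is nondecreasing in $x$. We apply it to $(X_1/2,X_2/2,Z)$.
\qed

The second tool describes the response to a prescribed threshold.

\begin{lemma}\label{le:gain}
For $f\in\C$, let $\Gamma=m(T_\theta f)-m(f)$. Then $0\le\Gamma\le(\theta-m(f))_++C$. Uniformly on $\C$, we have $\Gamma\to0$ as $m(f)-\theta\to+\infty$, and $\Gamma\to\infty$ as $m(f)-\theta\to-\infty$.
\end{lemma}

\proof With $\bar w=\int w_\theta f$, we have $0\le\Gamma=\Cov_f(x,w_\theta)/\bar w\le\sqrt{2(1-\bar w)}/\bar w$. This gives the first limit.

Let $x_0\le x_1$ be the modes of $f$ and $w_\theta f$. By Lemma \ref{le:cov}, each is within $\sqrt2$ of the corresponding mean. If $\tau=0$, then $x_1=\max(x_0,\theta)$ and the remaining claims follow. If $\tau>0$, then $V'(x_1)=(w'/w)(x_1-\theta)$, so that
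\[
\tfrac12(x_1-x_0)\le(w'/w)(x_1-\theta)\le x_1-x_0 .
\]
The function $w'/w$ is decreasing and tends to $+\infty$ at $-\infty$. The first inequality gives $x_1\le\max(\theta,x_0+C)$. The second gives $x_1-x_0\to\infty$ as $\theta-x_0\to\infty$.
\qed

\begin{lemma}\label{le:concave}
Under \eqref{moment}, there are $C,\delta>0$ such that $\inf_{f\in\C}\|\mu_n-f\|\le Ce^{-\delta n}$ for $n\ge1$.
\end{lemma}

\proof Let $n$ and $k$ be large integers with $\kappa^n\le(p/8)^k$. Set $L=\e_0k$, where $\e_0=\frac14\min(1,c_0)$.

\medskip\noindent\emph{Cutting the tails.} Let $\tilde\pi$ be $\pi_n$ conditioned on $[a_-,a_+]=[m_n-L,m_n+L]$. Define
\[
\tilde\mu_0=\gamma*\tilde\pi,\qquad\tilde\mu_{j+1}=T_{\theta_{n+j}}\tilde\mu_j .
\]
Lemma \ref{le:tail} with $t=\e_0^{-1}\ln(8/p)$ gives $\|\mu_n-\tilde\mu_0\|\le C(p/8)^k$. By \eqref{lip},
\begin{equation}\label{cut}
\|\mu_{n+k}-\tilde\mu_k\|\le C\,2^{-k}.
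\end{equation}

\medskip\noindent\emph{Barriers.} For $a\in[a_-,a_+]$, let $f_0^a=\gamma(\cdot-a)$ and $f_{j+1}^a=T_{\theta_{n+j}}f_j^a$. These densities belong to $\C$. The inequalities
\begin{equation}\label{barrier}
(\ln f_j^{a_-})'\le(\ln\tilde\mu_j)'\le(\ln f_j^{a_+})'
\end{equation}
hold for $j=0$, because $x+(\ln\tilde\mu_0)'(x)$ is an average of points of $[a_-,a_+]$. They hold for all $j$ by Lemma \ref{le:comp}.

\medskip\noindent\emph{The barriers join the threshold.} Set $d_j=m(f_j^a)-m_{n+j}$, so that $|d_0|\le L$. By \eqref{D} and Lemma \ref{le:gain},
\[
d_j-D\le d_{j+1}\le\max(d_j,D)+C ,
\]
and there is $R_1\ge D$ such that
\[
d_j\ge R_1\ \Longrightarrow\ d_{j+1}\le d_j-\tfrac{c_0}2,\qquad
d_j\le-R_1\ \Longrightarrow\ d_{j+1}\ge d_j+1 .
\]
The interval $|d|\le R_1+D+C$ is therefore invariant. By the choice of $\e_0$, it is reached in at most $k/2+1$ steps. From then on, Lemma \ref{le:weight} applies to $f_j^a$, $\theta_{n+j}$ and $\theta_{n+j+1}$, with $R$ independent of $n$, $k$ and $a$.

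\medskip\noindent\emph{The barriers merge.} Let $h_j=\partial_a(\ln f_j^a)'$. The thresholds do not depend on $a$, so \eqref{lin} reads $h_{j+1}=K_jh_j$, with $h_0=1$. By \eqref{Kpos}, we have $0\le h_j\le1\le2\varrho_j$ for all $j$. During the last $k/2-2$ steps, \eqref{weight} gives $K_j\varrho_j\le\rho\varrho_{j+1}$. Hence
\[
0\le h_k\le C\rho^{k/2}\,(1+|x-\theta_{n+k}|).
\]
We integrate in $a$, and use \eqref{barrier} and \eqref{TV}, to find $\|\tilde\mu_k-f_k^{a_+}\|\le Ck\rho^{k/2}$.

Together with \eqref{cut}, this bounds the distance from $\mu_{n+k}$ to $\C$. Given a large time $n'$, it remains to take $k=\lfloor\eta n'\rfloor$ and $n=n'-k$, with $\eta>0$ small.
\qed

\subsection{Long-time behaviour}

In this subsection $\delta>0$ may decrease from line to line. Let $k=\lfloor\eta n\rfloor$, and choose $f\in\C$ close to $\mu_{n-k}$ by Lemma \ref{le:concave}. With $y_n=\theta(T^kf)$, estimates \eqref{lip} and \eqref{attract} give
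\[
\|\mu_n-\phi(\cdot-y_n)\|\le C(4/p)^ke^{-\delta(n-k)}+C\rho^k .
\]
For $\eta$ small, we conclude that
\begin{equation}\label{shape}
\|\mu_n-\phi(\cdot-y_n)\|\le Ce^{-\delta n},\qquad\|\mu_{n+1}-\phi(\cdot-y_n-c)\|\le Ce^{-\delta n},
\end{equation}
where the second estimate follows from the first and \eqref{lip}.

The function $\theta\mapsto\int w_\theta\phi$ is decreasing, equals $p$ at $0$, and has a nonzero derivative there. Thus \eqref{shape} and \eqref{constraint} imply, for large $n$,
\[
|\theta_n-y_n|+|\theta_{n+1}-y_n-c|\le Ce^{-\delta n}.
\]
It follows that $\theta_n-cn$ and $y_n-cn$ converge exponentially fast to a common limit $x_\infty$. Since $\phi'\in L^1$, we may replace $y_n$ by $cn+x_\infty$ in \eqref{shape}.

By Lemma \ref{le:G}, \eqref{left} and \eqref{D}, the integrals $\int|x-\theta_n|^qd\mu_n$ are bounded. H\"older's inequality then gives the exponential convergence of the moments of order less than $q$ in the moving frame. This covers the mean and, if $q>2$, the variance.

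Finally, by \eqref{drift}, $G(\mu_n)\le2C_0/\delta_0$ for all large $n$. Starting the argument from such a time shows that $\delta$ does not depend on $\mu_0$. Theorem \ref{th:long} is proved.

\section{Heavy tails}\label{sec:heavy}

We turn to Theorem \ref{th:heavy}, for which we follow the descendants of the individuals located beyond a large value $x$. Fix $q<q'<q''<q_c$. Choose $\e>0$ such that
\[
(1-\e)^4>p,\qquad(1-\e)^2(2-3\e)/p\ge2^{q''},
\]
and then $R>0$ such that $w(-R)\le\e p$, $w(R)\ge1-\e$ and $\PP(Z<-R)\le\e$.

By \eqref{left}, a selected parent of generation $j$ lies above $\theta_j-R$ with a probability $s_j\ge1-\e$. A phenotype of the next generation thus exceeds $\theta_j-3R$ with probability at least $(1-\e)^4>p$. Therefore $\theta_j\ge\theta_0-3Rj$.

Define
\[
a_0=x,\qquad a_{j+1}=\tfrac12(a_j+\theta_j-R)-R,\qquad u_j=\mu_j\big((a_j,\infty)\big).
\]
The lower bound on the thresholds gives $a_j\ge2^{-j}x-C(1+j)$.

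Suppose that $a_j\ge\theta_j+R$. A selected parent then lies above $a_j$ with a probability $\tilde u_j\le s_j$ satisfying $(1-\e)u_j/p\le\tilde u_j\le u_j/p$. Consider the couples with one parent above $a_j$ and the other above $\theta_j-R$. They give
\[
u_{j+1}\ge(1-\e)\,\tilde u_j\,(2s_j-\tilde u_j).
\]
Hence $u_{j+1}\ge2^{q''}u_j$ if $u_j\le\e p$. In all cases $u_{j+1}\ge(1-\e)^3u_j/p$, and this factor is larger than one.

Since $u_j\le1$, the condition $a_j\ge\theta_j+R$ must fail for some $j\le\frac1{q''}\log_2(1/u_0)+C$. The moment of order $q$ being infinite, there are arbitrarily large $x$ with $u_0\ge x^{-q'}$. For each of them we obtain an index $j$ with
\[
j\le\frac{q'}{q''}\log_2x+C,\qquad\theta_j>a_j-R\ge C^{-1}x^{1-q'/q''}-C\ln x .
\]
These indices tend to infinity with $x$, and $(\ln\theta_j)/j$ stays bounded away from zero. Theorem \ref{th:heavy} is proved.

\section{Extension: finite populations}\label{sec:finite}

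Consider now $N$ individuals, starting from any deterministic configuration. In generation $n$ we keep those with the $\lceil pN\rceil$ largest phenotypes, and call $\nu_n^N$ the empirical law of their breeding values. Each of the $N$ offspring chooses two parents independently and uniformly among them. In other words, generation $n+1$ is a sample of size $N$ from $\mu_{n+1}^N=B\nu_n^N$. The variance of $Z$ is kept fixed, so this model does not include the loss of variance by inbreeding.

\begin{theorem}[Large populations]\label{th:finite}
With $\phi$ and $c$ as in Theorem \ref{th:wave},
\[
\lim_{N\to\infty}\ \limsup_{n\to\infty}\ \E\inf_{y\in\R}\Big(\|\mu_n^N-\phi(\cdot-y)\|+\|\mu_{n+1}^N-\phi(\cdot-y-c)\|\Big)=0 .
\]
\end{theorem}

\proof Fix $q>\max(2,q_c)$. In the first two steps we condition on $\mu_n^N=\mu$. We denote by $X_i$ and $P_i$ the breeding values and the phenotypes of the sample, and by $\chi_i$ the indicator that $i$ is selected.

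\medskip\noindent\emph{Bound on the width.} The law $\nu_n^N$ is at most $1/p$ times the empirical law of the sample. With $a$ and $Y$ as in Lemma \ref{le:G}, inequality \eqref{elem} and Jensen's inequality give
\[
\E\Lambda(\mu_{n+1}^N)\le a+A\Big(\kappa_1^q+\frac q{p^2N}\Big)^{1/q}\|Y\|_{L^q}+A\|Z\|_{L^q}.
\]
The term in $1/N$ comes from the diagonal in the product of two empirical means.

Let $p_N=\lceil pN\rceil/N$, and let $\hat\theta$ be the smallest selected phenotype. With cyclic indices,
\[
\sum_i(\chi_i-p_N)P_i=\sum_i(\chi_i-p_N)(P_i-\hat\theta)\ge\tfrac12\min(p_N,1-p_N)\sum_i|P_i-P_{i+1}| .
\]
Moreover $\E|P_1-P_2|\ge\E|X_1-m(\mu)|$, and the selected mean of $P_i-X_i$ has expectation at most $\tau/p$. For large $N$ we deduce
\[
\E\,m(\mu_{n+1}^N)-m(\mu)\ge c_2\,\E|X_1-m(\mu)|-\tau/p
\]
with $c_2>0$. Using \eqref{am}, we recover \eqref{drift} in conditional expectation, with constants independent of $N$. Hence
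\begin{equation}\label{tight}
\limsup_{n\to\infty}\E\,G(\mu_n^N)\le C\qquad\text{for all large }N .
\end{equation}

\medskip\noindent\emph{Error in one generation.} Assume that $G(\mu)\le R$. Set
\[
\nu=\frac1p\,w_{\theta(\mu)}\,\mu,\qquad\nu'=\frac1{pN}\sum_i\mathbf 1_{P_i>\theta(\mu)}\,\delta_{X_i}.
\]
The two sets of individuals defining $\nu_n^N$ and $\nu'$ are nested, and the size of the second is binomial with mean $pN$. Thus $\E\|\nu_n^N-\nu'\|\le CN^{-1/2}$.

We have $B\nu=S\nu*S\nu$, where $S\nu(y)=\pi^{-1/2}\int e^{-(y-x/2)^2}d\nu(x)$. The variable $S\nu'(y)$ has mean $S\nu(y)$ and variance at most $S\nu(y)/(pN)$. By the Cauchy--Schwarz inequality,
\[
\E\|S\nu'-S\nu\|\le CN^{-1/2}\int\sqrt{S\nu}\le CN^{-1/2}\big(1+\Var(\nu)\big)^{1/2}.
\]
Lemma \ref{le:G} and \eqref{left} give $\Var(\nu)\le C_R$. Therefore $\E\|\mu_{n+1}^N-T\mu\|\le C_RN^{-1/2}$.

\medskip\noindent\emph{Conclusion.} The last estimate, \eqref{tight} and \eqref{lip} show that, for each fixed $k$,
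\[
\lim_{N\to\infty}\limsup_{n\to\infty}\E\,\|\mu_{n+k}^N-T^k\mu_n^N\|=0 .
\]
The constants in \eqref{shape} depend on the solution only through a bound on $G(\mu_1)$. We apply \eqref{shape} with $\mu_n^N$ in place of $\mu_1$, and use \eqref{tight} once more. For every $R$ and all large $N$, this gives
\[
\limsup_{n\to\infty}\E\inf_y\Big(\|T^k\mu_n^N-\phi(\cdot-y)\|+\|T^{k+1}\mu_n^N-\phi(\cdot-y-c)\|\Big)\le C_Re^{-\delta_Rk}+\frac CR .
\]
We let $N$, then $k$, then $R$ tend to infinity.
\qed

\end{document}
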